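# Inverse-Time Decay of the Cluster Number in a Superfluid Shear Layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the breakdown of a ring of $N$ quantized vortices in the point vortex model with mutual friction and noise. Simulations with $N\le200$ have suggested that the number of vortex clusters decays as $t^{-\xi}$, with $\xi$ converging to about $0.67$. Counting clusters by a geometric criterion, we prove that for any nonzero friction and noise the exponent converges to $\xi=1$ as $N\to\infty$. The same value holds for any $k$-means partition whose clusters are compact and distinguishable from a uniform ring. We also prove that, to leading order, the thickness of the layer lies between $\alpha Ut$ and $\sqrt{1+\alpha^2}\,Ut$, where $\alpha$ is the friction coefficient and $U$ is the velocity jump. The proofs use no closure or mean-field assumption.

## I. Introduction

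Decaying two-dimensional turbulence organizes its vorticity into fewer and larger structures, whose number is often fitted by a power law $N_C\propto t^{-\xi}$. In a superfluid this process can be followed vortex by vortex. A shear layer is then a row of quantized vortices, which breaks up through a discrete Kelvin-Helmholtz instability [1–3].

Simjanovski *et al.* [4] followed a ring of twenty vortices in a Bose-Einstein condensate beyond this instability, and measured $\xi=0.21\pm0.07$ using $k$-means clustering. A stochastic point vortex model (SPVM) [5,6] reproduced the measurement. For $N=50$, $100$ and $200$ the model gave $\xi=0.6\pm0.1$, $0.68\pm0.06$ and $0.67\pm0.03$, which they interpreted as convergence to a continuum value. Dimensional analysis suggests $\xi=1$ instead, provided that the layer forgets the vortex spacing and $Ut$ is the only remaining length. Simulations of frictionless vortex rows do show linear thickening [7,8]. Whether the SPVM forgets its microscopic scales in this way has remained open.

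Related rigorous results concern continuum equations. Energy methods bound coarsening and mixing rates from above [9–11], and the spreading and maximal dissipation rates of vortex sheets have been studied for weak Euler solutions [12,13]. These results cannot force a layer to grow, since an undisturbed sheet is itself a solution. The continuum equation with friction has a density that decays as $1/t$ [14,15]. However, the mean-field theorem of Ref. [16] requires a bounded initial density, which excludes a ring one vortex thick. A perfect ring without noise in fact keeps zero thickness, even with friction.

## II. Model Implementation

Here we bound the decay from both sides, working directly with the $N$-vortex equations. We place $N$ like-signed vortices at $z_j=r_je^{i\theta_j}$ in a disk of radius $R$. In complex notation the SPVM reads

$$
dz_j=\kappa(\alpha+i)\,\overline{(f_j+e_j)}\,dt+\sqrt{2\eta}\,dB_j, \tag{1}
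$$

$$
f_j=\sum_{k\ne j}\frac1{z_j-z_k},\qquad e_j=\sum_{k}\frac{\bar z_k}{R^2-z_j\bar z_k}.
$$

The circulation quantum is $2\pi\kappa$, the term $e_j$ describes the image vortices, and the $B_j$ are independent standard planar Brownian motions. The friction $\alpha>0$ and diffusion rate $\eta>0$ are arbitrary but fixed. We write $\gamma=\sqrt{1+\alpha^2}$.

The initial ring has radius $r_0<R$, spacing $a=2\pi r_0/N$ and velocity jump $U=N\kappa/r_0$. Vortex $j$ starts within $a/4$ of the site $r_0e^{2\pi ij/N}$. We assume that the joint probability density of the positions is at most $(N^b/r_0^2)^N$ for some fixed $b$. This allows independent uniform displacements by any fixed small fraction of $a$. The perfect ring is also covered [see Appendix B].

We follow the system up to a time $T=T(N)$ such that

$$
\frac{\ln N}{N}\ll s\equiv\frac{UT}{r_0}\ll\frac1{\ln^2N}. \tag{2}
$$

Up to logarithms, this is the whole range between the pairing time $a/U$ and the turnover time $r_0/U$.

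All results below hold with probability tending to one as $N\to\infty$, and $o(\cdot)$ terms are uniform in $0\le t\le T$. Positive constants $c,C$ depend only on $\alpha$, $\eta/\kappa$, $R/r_0$ and $b$. We abbreviate $L=\ln N$ and $r_{jk}=|z_j-z_k|$. In the proofs we set $r_0=\kappa=1$, so that $U=N$ and $s=NT$.

## III. Decay Dynamics

No vortex reaches the wall or the center during the interval (2) [see Appendix A]. We consider in turn (i) the separation of neighboring vortices, (ii) the growth of the layer, and (iii) the number of clusters.

### A. Separation dynamics

Crowding at all length scales is measured by

$$
Z=\sum_{j\ne k}r_{jk}^{-2}.
$$

Initially $Z$ is of order $N/a^2\sim N^3/r_0^2$. Our central estimate shows that the system cannot remain this crowded.

**Proposition 1.** *The crowding satisfies*

$$
\kappa\int_0^TZ\,dt\le CNL^{49}. \tag{3}
$$

The proof is in Appendix C and combines two effects. Friction drives isolated pairs apart, so a large $Z$ can persist only if vortices also have close second neighbors. With noise, such configurations produce entropy, and the total entropy available is only of order $N\ln N$. We have not optimized the power of $L$.

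### B. Layer growth

We define the thickness $W$ as $\sqrt{12}$ times the standard deviation of the radii $r_j$. For a thin, uniformly filled annulus this is its width.

**Theorem 1.** *For all $0\le t\le T$,*

$$
\alpha Ut-o(UT)\le W(t)\le\sqrt{1+\alpha^2}\,Ut+o(UT). \tag{4}
$$

The proof is in Appendix D. The lower bound is the width of the laminar continuum solution, a uniform annulus with squared radii $r_0^2$ and $r_0^2+2\alpha\kappa Nt$. Thus neither discreteness nor turbulence can make the layer spread more slowly than laminar flow.

Noise is used in the proof, but its strength does not appear in Eq. (4). For strong friction the two bounds nearly coincide, and fix the growth rate to relative accuracy $1/(2\alpha^2)$.

### C. Clustering dynamics

A set of $n$ consecutive vortices initially occupies a length $na$ of the ring. We call a group of $n\ge2$ vortices *compact* if its diameter is at most $3na$. The *cluster number* $N_C(t)$ is the largest number of disjoint compact groups. It is defined for every configuration and equals $\lfloor N/2\rfloor$ initially. Replacing $3$ by a larger constant changes only the constants below. As in Ref. [4], we smooth the count in time, using the moving average

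$$
\overline N_C(T)=\frac2T\int_{T/2}^TN_C(t)\,dt .
$$

**Theorem 2.** *The cluster number satisfies*

$$
\frac{1-o(1)}{2\gamma}\,\frac{r_0}{UT}\le\overline N_C(T)\le CL^{49}\,\frac{r_0}{UT}. \tag{5}
$$

*In particular, if $UT_i/r_0=N^{-\beta_i}$ with fixed $0<\beta_2<\beta_1<1$, then*

$$
\xi\equiv\frac{\ln[\overline N_C(T_1)/\overline N_C(T_2)]}{\ln(T_2/T_1)}=1+O\!\left(\frac{\ln\ln N}{\ln N}\right). \tag{6}
$$

*Proof.* A compact group contributes at least $n(n-1)/(3na)^2\ge1/(18a^2)$ to $Z$. Hence $N_C\le18a^2Z$, and Eq. (3) gives the upper bound.

For the lower bound, take $t\in[T/2,T]$ and set $k=\lfloor1/(\gamma Nt)\rfloor$ and $n=\lfloor N/(2k)\rfloor$. Both diverge by Eq. (2). By Theorem 1 and Chebyshev's inequality, at least $3N/4$ vortices lie in an annulus of width $4W/\sqrt{12}\le1.2/k$. Its radius is $1+o(1)$ by Appendix A.

Cut this annulus into $k$ equal sectors. Each has diameter at most $8/k<3na$, so any $n$ vortices in one sector form a compact group. Dividing each sector into such groups leaves at most $kn\le N/2$ vortices over. Therefore $N_C(t)\ge N/(4n)\ge k/2$, which proves Eq. (5). Taking logarithms gives Eq. (6). ∎

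The exponent is not special to this definition. Reference [4] uses the structure factor $S_m=N^{-1}\sum_{j\ne l}e^{im(\theta_j-\theta_l)}$ and cosine-metric $k$-means. The cost $J$ of a partition into $k$ clusters is the average of $1-\cos\vartheta_j$, where $\vartheta_j$ is the angle between vortex $j$ and its centroid. For a featureless uniform ring the optimal cost is

$$
J_k=1-\frac k\pi\sin\frac\pi k .
$$

Fix $\epsilon>0$. We call a partition *resolved* if $J\le(1-\epsilon)J_k$, so that it detects structure absent from a uniform ring.

**Theorem 3.** *For all $t\le T$ and $m\ge1$, we have $S_m/N\le Cms$. Every resolved partition has $k\ge c\epsilon^2/s$. If in addition at least $\epsilon k$ of its clusters are compact, then*

$$
c\epsilon^2\,\frac{r_0}{UT}\le k\le\frac{N_C(t)}{\epsilon}. \tag{7}
$$

The upper bound is immediate from the definition of $N_C$, and the rest is proved in Appendix E. Any algorithm that returns such partitions throughout the averaging windows therefore obeys Eq. (6), however it selects $k$.

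Suppose instead that $k$ resolved clusters form a single row, meaning $W\le2\pi r_0/k$. Theorems 1 and 3 then give, with no logarithms or time averaging,

$$
c\epsilon^2\,\frac{r_0}{UT}\le k(T)\le\frac{2\pi+o(1)}{\alpha}\,\frac{r_0}{UT}.
$$

## IV. Discussion and Conclusion

We have shown that the decay exponent of the SPVM shear layer converges, as Ref. [4] anticipated, and that its limit is $\xi=1$ for all $\alpha,\eta>0$. The law holds while the cluster number falls from $N^{1-o(1)}$ to $N^{o(1)}$. A value near $0.67$ cannot be the large-$N$ exponent for compact, resolved clusters.

The result is asymptotic and does not contradict the finite-$N$ fits. At $N=200$ the pairing and turnover times differ only by a factor $N/2\pi\approx32$, so those fits may well describe a crossover. For such $N$, and for the fitted $\alpha=1.2\times10^{-3}$, our bounds are too far apart to predict the measured curves.

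Two other qualifications apply. We scale the initial disorder with $a$, whereas the larger simulations of Ref. [4] used a fixed percentage of the radius. Also, Theorem 3 constrains the partitions that an algorithm returns, but does not assert that the silhouette rule of Ref. [4] returns compact, resolved ones.

The thickness $W$ can be obtained from single destructive images without a clustering algorithm, which makes Eq. (4) a natural target for experiments with more vortices. The main open problem is a linear lower bound on $W$ that survives at $\alpha=0$, as the simulations of Ref. [8] suggest it should.

## Appendix A: Confinement of the Layer

Let $\mathcal O$ be the set of configurations of distinct points with $1/2<r_j<R_1=\min\{2,(1+R)/2\}$. Let $\tau$ be the exit time from $\mathcal O$, and $\mathcal L$ the generator of Eq. (1). We identify planar vectors with complex numbers.

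For smooth $F$, Itô's formula reads $dF=\mathcal LF\,dt+dM$, with $d\langle M\rangle=2\eta|\nabla F|^2dt$. The exponential martingale inequality says that for each $\mu>0$ and either sign, with probability at least $1-1/N$,

$$
\pm M_t\le\mu\eta\int_0^t|\nabla F|^2dt'+L/\mu\qquad\text{for all }t<\tau. \tag{A1}
$$

**Collisions.** The drift of vortex $j$ is $(\alpha+i)\nabla_j\Psi$, where

$$
\Psi=\sum_{j<k}\ln r_{jk}-\frac12\sum_{j,k}\ln\left|1-z_j\bar z_k/R^2\right| .
$$

On $\mathcal O$ we have $\Delta\Psi=\sum_j2R^2/(R^2-r_j^2)^2\ge0$. The drift therefore has nonnegative divergence, and $\mathcal L\Psi=\alpha|\nabla\Psi|^2+\eta\Delta\Psi\ge0$. Since $\Psi$ is bounded above, $\sup_{\mathcal O}\Psi-\Psi$ is a nonnegative local supermartingale and cannot diverge. Almost surely, $\tau$ is not a collision time.

**Radial confinement.** We use a moment method in the spirit of Ref. [17]. For smooth $\phi$, symmetrizing in $j,k$ and using $|e_j|\le CN$ gives

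$$
\Big|\mathcal L\sum_j\phi(z_j)\Big|\le\frac\gamma2\sum_{j\ne k}\frac{|\nabla\phi(z_j)-\nabla\phi(z_k)|}{r_{jk}}+\sum_j\big(CN|\nabla\phi(z_j)|+\eta|\Delta\phi(z_j)|\big). \tag{A2}
$$

Take $\phi=\cosh[\nu(|z|^2-1)]$ with $\nu=s^{-1/2}$. For $|z|,|z'|\le2$,

$$
|\nabla\phi(z)-\nabla\phi(z')|\le C\nu^2[\phi(z)+\phi(z')]\,|z-z'| .
$$

Hence $\mathcal L\sum\phi\le C\nu^2N\sum\phi$. Initially $\sum\phi\le2N$, and $\nu^2NT=1$. The maximal inequality for supermartingales gives $\sum\phi\le N^2$ up to time $\min(T,\tau)$, with probability at least $1-C/N$. On this event

$$
\max_j|r_j^2-1|\le3L\sqrt s=o(1), \tag{A3}
$$

so $\tau>T$.

**Images.** Write $e_j=\sum_{m\ge1}z_j^{m-1}\bar p_mR^{-2m}$, with $p_m=\sum_kz_k^m$. For each fixed $m$, we have $p_m(0)=O(1)$. Its drift is $O(N^2)$ by Eq. (A2), and its quadratic variation is $O(NT)$. Thus $\sup_{t\le T}|p_m|/N\to0$ in probability. The $m$th term of the series is at most $2N(R_1/R)^{2m}$, so

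$$
\max_j|e_j|=o(N). \tag{A4}
$$

## Appendix B: Entropy Inequality

The next lemma is a form of the integral fluctuation theorem [18]. Entropy production was used to control close encounters of stochastic vortices in Ref. [19].

**Lemma.** *Let $u$ be a smooth vector field on $\mathcal O$, and fix $t\le T$. With probability at least $1-2e^{-N}$, either $\tau\le t$ or*

$$
\int_0^t\operatorname{div}u\,dt'\le\frac1{2\eta}\int_0^t|u|^2dt'+CNL. \tag{B1}
$$

*Proof.* Add $u$ to the drift, and denote expectations for the modified process by $\mathbb E^u$. Fix a noise path. The map from initial to final positions is injective on the initial conditions that survive to time $t$, and its image lies in $\mathcal O$. By Liouville's formula its Jacobian is at least $\exp\int\operatorname{div}u$, since the original drift has nonnegative divergence. Changing variables gives

$$
\mathbb E^u\big[\mathbf 1_{\tau>t}\,e^{\int\operatorname{div}u}\big]\le N^{bN}|\mathcal O|\le e^{CNL}.
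$$

Let $M=(2\eta)^{-1/2}\int u\cdot dB$. Girsanov's theorem, applied on compact sets exhausting $\mathcal O$, turns this into

$$
\mathbb E\big[\mathbf 1_{\tau>t}\,e^{\int\operatorname{div}u+M-\langle M\rangle/2}\big]\le e^{CNL}.
$$

By Markov's inequality, the exponent is at most $CNL+N$ except with probability $e^{-N}$. Likewise $-M-\langle M\rangle/2\le N$ except with probability $e^{-N}$. Adding the two bounds proves Eq. (B1). ∎

**The perfect ring.** Start exactly on the sites and run to $t_0=N^{-4}$. While every vortex stays within $a/4$ of its site, each drift is $O(NL)$. The relative entropy of the stopped process with respect to stopped free diffusion is thus $O(N^3L^2t_0)=o(1)$.

By Pinsker's inequality, the law at $t_0$ is within $o(1)$ in total variation of independent Gaussian displacements conditioned to be smaller than $a/4$. That law satisfies our assumption with $b=5$, and the time shift $t_0$ is negligible.

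## Appendix C: Details of the Crowding Estimate

Let $d_j\le d_j'$ be the distances from vortex $j$ to its two nearest neighbors. For $k\ne j$ define

$$
h_{jk}=\frac1{z_j-z_k},\qquad\sigma_j=\sum_k|h_{jk}|^2,\qquad\pi_{jk}=\frac{|h_{jk}|^2}{\sigma_j},
$$

so that $Z=\sum_j\sigma_j$ and $\sum_k\pi_{jk}=1$. We also use

$$
Q=\sum_jd_j^{-2},\qquad P=\sum_j(d'_j)^{-2},\qquad Z'=Z-Q,\qquad X=\sum_{j,k}\pi_{jk}|h_{jk}|^2,
$$

$$
Y=\sum_jY_j,\qquad Y_j=\frac12\sum_{k,l}\pi_{jk}\pi_{jl}|h_{jk}-h_{jl}|^2 .
$$

Here $Y_j$ is the variance of $h_{jk}$ under the weights $\pi_{jk}$.

### 1. Geometric inequalities

A vortex $l$ is among the $n$ nearest neighbors of at most $6n$ others. To see this, divide the plane into six half-open $60^\circ$ sectors about $z_l$. If $j$ and $k$ share a sector and $r_{kl}\le r_{jl}$, then $r_{jk}<r_{jl}$. So only the $n$ closest vortices in each sector can qualify.

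Let $\varrho_{jn}$ be the distance from $j$ to its $n$th neighbor, with $n\ge2$. At least half of these $n$ neighbors $k$ have $d'_k\le C\varrho_{jn}/\sqrt n$. For $n<4$ this follows from $d_k'\le2\varrho_{jn}$. For $n\ge4$, divide the enclosing square of side $2\varrho_{jn}$ into $\lfloor\sqrt n/2\rfloor^2$ equal cells. Cells with at most two of the neighbors contain at most $n/2$ of them, and the rest satisfy the claim.

It follows that $n^2\varrho_{jn}^{-2}\le C\sum_k(d_k')^{-2}$, with the sum taken over these $n$ neighbors. Summing over $j$ gives $\sum_j\varrho_{jn}^{-2}\le CP/n$. Summing over $n$ then gives

$$
Z'\le CLP. \tag{C1}
$$

Since $P\le Q$, we have $Z\le CLQ$. By Cauchy-Schwarz, $X\ge\sum_jd_j^{-4}/\sigma_j\ge Q^2/Z$, so

$$
Z\le CL^2X. \tag{C2}
$$

If $j$ is the $n$th neighbor of $k$, then at least $n$ other vortices lie within $2r_{jk}$ of $j$. Hence $\pi_{jk}\le4/n$, and

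$$
\sum_j\pi_{jk}\le CL. \tag{C3}
$$

Finally, for every $\varepsilon>0$,

$$
P\le\varepsilon^{-3}Y+13\varepsilon Z. \tag{C4}
$$

To prove this, let $k$ and $l$ be the first and second neighbors of $j$. There are three cases.

- If $d_j^{-2}\le\varepsilon\sigma_j$, then $(d_j')^{-2}\le\varepsilon\sigma_j$. These terms total at most $\varepsilon Z$.
- If $r_{kl}^2\le\varepsilon(d_j')^2$, then $(d_j')^{-2}\le\varepsilon\sigma_l$. Each $l$ occurs at most twelve times, so these terms total at most $12\varepsilon Z$.
- Otherwise,
$$
Y_j\ge\pi_{jk}\pi_{jl}|h_{jk}-h_{jl}|^2=\frac{r_{kl}^2}{\sigma_j^2\,d_j^4\,(d_j')^4}\ge\varepsilon^3(d_j')^{-2}.
$$

### 2. Effect of friction

Consider $F=\sum_j\ln\sigma_j$. Using

$$
f_j-f_k=2h_{jk}-(z_j-z_k)\sum_{l\ne j,k}h_{jl}h_{kl}
$$

and $|e_j-e_k|\le CNr_{jk}$, the drift contributes to $\mathcal LF$ the amount

$$
-2\sum_{j,k}\pi_{jk}\operatorname{Re}\Big[(\alpha+i)h_{jk}\,\overline{(f_j-f_k+e_j-e_k)}\Big]\le-4\alpha X+2\gamma\Theta+CN^2,
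$$

where $\Theta=\sum_{j,k}\pi_{jk}\sum_{l\ne j,k}|h_{jl}||h_{kl}|$.

Let $*$ denote the nearest neighbor of $j$. Then $\sum_k\pi_{jk}(1-\pi_{jk})\le2(1-\pi_{j*})$ and $\sum_j\sigma_j(1-\pi_{j*})=Z'$. Two applications of Cauchy-Schwarz and Eq. (C3) give

$$
\Theta\le\Big[\sum_{j,k}\pi_{jk}(1-\pi_{jk})\sigma_j\Big]^{1/2}\Big[\sum_{j,k}\pi_{jk}\sigma_k\Big]^{1/2}\le C(LZZ')^{1/2}.
$$

For the noise term, direct differentiation gives

$$
\Delta_j\ln\sigma_j=4Y_j,\qquad\Delta_k\ln\sigma_j=4\pi_{jk}(1-\pi_{jk})|h_{jk}|^2\quad(k\ne j). \tag{C5}
$$

We have $Y_j\le\sum_k\pi_{jk}|h_{jk}-h_{j*}|^2\le4\sigma_j(1-\pi_{j*})$, so $\Delta F\le24Z'$. Since $Z'\le Z$,

$$
\mathcal LF\le-4\alpha X+C(LZZ')^{1/2}+CN^2 .
$$

Write $[\,\cdot\,]=\int_0^T\cdot\;dt$. We have $F(0)\le CNL$, and $F\ge0$ on $\mathcal O$ for $N\ge17$. Also $|\nabla F|^2\le CLX$, by Cauchy-Schwarz and Eq. (C3). Equation (A1) with $\mu=c/L$ bounds the martingale by $\alpha[X]+CL^2$. Therefore

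$$
[X]\le CNL+C\big(L[Z][Z']\big)^{1/2}.
$$

Using Eq. (C2), Young's inequality and Eq. (C1), we obtain

$$
[Z]\le C\big(NL^3+L^6[P]\big).
$$

Equation (C4) with $\varepsilon=cL^{-6}$ now gives

$$
[Z]\le C\big(NL^3+L^{24}[Y]\big). \tag{C6}
$$

### 3. Effect of noise

Apply the Lemma with $u_j=\mu\nabla_j\ln\sigma_j$. This field is smooth on $\mathcal O$, with $\operatorname{div}u=4\mu Y$ by Eq. (C5), and $|u|^2\le4\mu^2Z$. Hence

$$
[Y]\le\frac\mu{2\eta}[Z]+\frac{CNL}\mu .
$$

Choose $\mu=cL^{-24}$ and insert this into Eq. (C6). Since $[Z]$ is finite, it can be absorbed on the left, leaving $[Z]\le CNL^{49}$. ∎

The use of the two-body singularity here was suggested by Dyson's bound on the kinetic energy of hard spheres [20].

## Appendix D: Bounding the Layer Thickness

Set $y_j=\ln r_j$, $y_{jk}=y_j-y_k$, and

$$
\langle y\rangle=\frac1N\sum_jy_j,\qquad A=\frac1N\sum_jr_j^2,\qquad G=\frac1{N^2}\sum_{j,k}|y_{jk}| .
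$$

Jensen's inequality gives $\langle y\rangle\le\frac12\ln A$. If $y(v)$ is the quantile function of the $y_j$, then $G=2\int_0^1(2v-1)\,y(v)\,dv$. Cauchy-Schwarz and Eq. (A3) give

$$
G\le[1+o(1)]\,W/3. \tag{D1}
$$

### 1. Minimum dissipation

Define

$$
g_j=z_jf_j-\frac{N-1}2=\frac12\sum_{k\ne j}x_{jk},\qquad x_{jk}=\frac{z_j+z_k}{z_j-z_k},
$$

so that $\sum_jg_j=0$. With $\partial_j=\partial/\partial z_j$, we have

$$
z_j\partial_jx_{jk}=\tfrac12(1-x_{jk}^2),\qquad x_{jk}x_{jl}+x_{kl}x_{kj}+x_{lj}x_{lk}=1 .
$$

These identities give a sum rule familiar from the Sutherland model [21],

$$
\sum_j\big(g_j^2+z_j\partial_jg_j\big)=\frac{N(N^2-1)}{12}.
$$

The field $u_j=\mu z_jg_j$ therefore satisfies

$$
\operatorname{div}u\ge\mu\Big[\frac{N(N^2-1)}6-2\sum_j|g_j|^2\Big],\qquad|u|^2\le4\mu^2\sum_j|g_j|^2 .
$$

Apply the Lemma with $\mu=(L/Ns)^{1/2}=o(1)$ at the times $T/N,2T/N,\dots,T$. By monotonicity between these times,

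$$
\int_0^t\sum_j|g_j|^2dt'\ge\frac{N^3t}{12}-o(N^2s). \tag{D2}
$$

Now consider the scale-invariant energy deficit

$$
\Phi=\sum_{j<k}\ln r_{jk}-\frac{N(N-1)}4\ln A .
$$

Its gradient is $\nabla_j\Phi=\bar\varphi_j$, where $\varphi_j=f_j-(N-1)\bar z_j/(2A)$. Let $D=\sum_j|\varphi_j|^2$. Using $\sum_jz_j\varphi_j=0$, $\Delta\Phi\ge-CN^2$ and Eq. (A4), we find

$$
\mathcal L\Phi=\alpha D+\operatorname{Re}\Big[(\alpha+i)\sum_j\varphi_j\bar e_j\Big]+\eta\Delta\Phi\ge[\alpha-o(1)]D-o(N^3).
$$

By Eq. (A3), $z_j\varphi_j=g_j+o(N)$, so Eq. (D2) also holds with $D$ as the integrand.

Initially, two vortices whose sites are $n\le N/2$ steps apart are separated by at least $(1-\pi/4n)$ times the distance between those sites. For the sites themselves $\sum_{j<k}\ln r_{jk}=NL/2$, and initially $\ln A=O(1/N)$. Hence $\Phi(0)\ge-CNL=-o(N^2s)$. Bounding the martingale by Eq. (A1) with $\mu=N^{-1/2}$, we conclude that

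$$
\Phi(t)\ge\frac{\alpha N^3t}{12}-o(N^2s). \tag{D3}
$$

### 2. Fluctuation energy and stress

Let $w_{jk}$ be whichever of $z_j/z_k$ and $z_k/z_j$ has modulus at most one. Then

$$
\Phi=\frac{N(N-1)}2\Big(\langle y\rangle-\frac12\ln A\Big)+\frac{N^2G}4-\mathcal E,\qquad\sum_jy_jg_j=\frac{N^2G}4+\mathcal R, \tag{D4}
$$

where

$$
\mathcal E=-\frac12\sum_{j\ne k}\ln|1-w_{jk}|,\qquad\mathcal R=\frac12\sum_{j\ne k}|y_{jk}|\frac{w_{jk}}{1-w_{jk}} .
$$

Define $\mathcal E_\lambda$ and $\mathcal R_\lambda$ by replacing $w_{jk}$ with $\lambda w_{jk}$, where $\lambda=1-N^{-2}$, and including the terms $j=k$. For $m\ge1$ and $\psi=qy_{jk}+m(\theta_j-\theta_k)$, we have the Fourier integrals

$$
\frac{\operatorname{Re}w_{jk}^m}m=\frac1\pi\int_{-\infty}^\infty\frac{\cos\psi}{m^2+q^2}\,dq,\qquad|y_{jk}|\,w_{jk}^m=\frac1\pi\int_{-\infty}^\infty\frac{\cos\psi}{(m-iq)^2}\,dq .
$$

With $\rho_m(q)=\sum_je^{i(qy_j+m\theta_j)}$, expansion in powers of $\lambda$ gives

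$$
\mathcal E_\lambda=\sum_{m\ge1}\frac{\lambda^m}{2\pi}\int\frac{|\rho_m(q)|^2}{m^2+q^2}\,dq,\qquad\mathcal R_\lambda=\sum_{m\ge1}\frac{\lambda^m}{2\pi}\int\frac{|\rho_m(q)|^2}{(m-iq)^2}\,dq. \tag{D5}
$$

In particular, $|\mathcal R_\lambda|\le\mathcal E_\lambda$.

For $|w|\le1$ we have $|1-\lambda w|^2\ge\lambda|1-w|^2$, which implies $\mathcal E_\lambda\le\mathcal E+NL+1$. Also $|y_{jk}||w_{jk}|\le|1-w_{jk}|$ and $|1-w_{jk}|\ge r_{jk}/2$. Thus

$$
|\mathcal R-\mathcal R_\lambda|\le2N^{-2}\sum_{j\ne k}r_{jk}^{-1}\le2N^{-1}\sqrt Z. \tag{D6}
$$

Combining Eqs. (D3) and (D4) with $\langle y\rangle\le\frac12\ln A$ yields

$$
0\le\mathcal E_\lambda\le\frac{N^2}4\Big[G-\frac{\alpha Nt}3+o(s)\Big]. \tag{D7}
$$

With Eq. (D1), this proves the lower bound of Theorem 1.

### 3. Maximum spreading rate

We bound the stress by the available energy, as in the continuum arguments of Refs. [10,11]. Let

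$$
V=\frac1N\sum_jr_j^2y_j-\frac12A\ln A .
$$

Taylor expansion and Eq. (A3) give $V=[1+o(1)]W^2/12$. Moreover,

$$
\nabla_jV=\frac2Nz_j\Big(y_j-\frac12\ln A\Big),\qquad\Delta V\le C,\qquad|\nabla V|^2\le\frac{CW^2}N .
$$

Using Eq. (A4), we obtain

$$
\mathcal LV\le\alpha(N-1)\Big(\langle y\rangle-\frac12\ln A\Big)+\frac2N\operatorname{Re}\Big[(\alpha-i)\sum_jy_jg_j\Big]+o(N)W+C .
$$

The first term is nonpositive. Equations (D4)–(D7) then give

$$
\mathcal LV\le\frac N2\Big[(\alpha+\gamma)G-\frac{\alpha\gamma Nt}3+o(s)\Big]+CN^{-2}\sqrt Z+o(N)W+C .
$$

By Proposition 1, the $\sqrt Z$ term integrates to at most $CN^{-2}(sL^{49})^{1/2}=o(s^2)$. Both $V(0)$ and $CT$ are also $o(s^2)$. Equation (A1) with $\mu=N^2$ bounds the martingale by $Cs\sup W^2+o(s^2)$.

Put $\chi(x)=W(xT)/s$ for $0\le x\le1$. Integrating in time and using Eq. (D1),

$$
\chi(x)^2\le\delta+2\int_0^x\big[(\alpha+\gamma)\chi(x')-\alpha\gamma x'\big]\,dx'\equiv H(x),
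$$

where $0<\delta=o(1)(1+\sup\chi^2)$. Taking the supremum shows that $\chi\le C$, so $\delta=o(1)$.

Since $H'\le2(\alpha+\gamma)\sqrt H$, we have $\sqrt H\le\sqrt\delta+(\alpha+\gamma)x$. The ratio $\zeta=\sqrt H/x$ is therefore at most $1+\alpha+\gamma$ at $x_0=\sqrt\delta$. Wherever $\zeta\ge\gamma$,

$$
x\zeta'\le-\frac{(\zeta-\alpha)(\zeta-\gamma)}\zeta\le-\Big(1-\frac\alpha\gamma\Big)(\zeta-\gamma).
$$

Hence $\zeta\le\gamma+(1+\alpha)(x_0/x)^{1-\alpha/\gamma}$ for $x\ge x_0$. This gives $\chi(x)\le\gamma x+o(1)$ uniformly on $[0,1]$, which is the upper bound of Theorem 1. ∎

## Appendix E: Angular Structure and $k$-Means

Let $k\ge1$, and let $h$ be a real $2\pi$-periodic Lipschitz function with $|h|\le1$ and $|h'|\le k$. We claim that for $t\le T$,

$$
\Big|\frac1N\sum_jh(\theta_j)-\frac1{2\pi}\int_0^{2\pi}h\,d\theta\Big|\le C\sqrt{ks}. \tag{E1}
$$

We may assume $ks\le1$. Subtract the mean of $h$, and multiply its Fourier coefficients $h_m$ by $\lambda^{|m|}$. This Poisson smoothing changes $h$ by at most $CkL/N^2\le Cks$. Next, weight vortex $j$ by $e^{-k|y_j-\langle y\rangle|}$. By Theorem 1, this changes the average by at most $Cks$.

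The resulting sum over $j$ equals

$$
2\operatorname{Re}\sum_{m\ge1}h_m\lambda^m\,\frac k\pi\int\frac{\rho_m(q)\,e^{-iq\langle y\rangle}}{k^2+q^2}\,dq .
$$

By Cauchy-Schwarz, Eq. (D5) and Parseval's identity, its square is at most

$$
C\mathcal E_\lambda\sum_m|h_m|^2\Big(\frac{m^2}k+k\Big)\le Ck\,\mathcal E_\lambda .
$$

Equations (D1) and (D7) and Theorem 1 give $\mathcal E_\lambda\le CN^2s$, which proves Eq. (E1). Taking $h=\cos m\theta$ and $h=\sin m\theta$ gives $S_m/N\le Cms$.

Given any $k$ centroids, let $\vartheta(\theta)$ be the angular distance to the nearest one, and put

$$
h(\theta)=1-\cos\min\{\vartheta(\theta),\pi/k\}.
$$

Then $J\ge N^{-1}\sum_jh(\theta_j)$. The set where $\vartheta\le x$ has length at most $2kx$, so the uniform average of $h$ is at least $J_k$.

Moreover, $|h|\le5/k^2$, $|h'|\le\pi/k$ and $J_k\ge c/k^2$. Applying Eq. (E1) to $k^2h/5$ gives

$$
J\ge J_k\big(1-C\sqrt{ks}\big).
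$$

Equation (E1) holds simultaneously for all $h$, so the centroids may depend on the vortex positions. A resolved partition thus has $k\ge c\epsilon^2/s$, which completes the proof of Theorem 3. ∎
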